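\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\F}{{\mathbb F}_{q^n}}
\newcommand{\FB}{{\mathbb F}_q}
\newenvironment{proof}{\begin{trivlist}\item[]{\em Proof. }}%
{\samepage\hfill$\diamond$\end{trivlist}}

\title{Permutations from linear translators via elimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kyureghyan's criterion for permutations of $\F$
built from a linear translator. It consists of solving one pair of equations
in two orders. The same step describes all preimages, and hence gives the
inverse mapping and the $q$-to-$1$ case. We also derive the cycle structure.
\end{abstract}

\section{Introduction}

Let $\FB$ be a finite field of characteristic $p$ and let $\F$ be its
extension of degree $n$. Given $f:\F\to\FB$ and $b\in\FB$, we call
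$\gamma\in\F^*$ a {\em $b$-linear translator} of $f$ when
\begin{equation}\label{eq:tr}
f(x+t\gamma)=f(x)+tb \qquad (x\in\F,\ t\in\FB).
\end{equation}
For such a $\gamma$, an arbitrary $h:\FB\to\FB$ and an $\FB$-linear
permutation $L$ of $\F$, put
\begin{equation}\label{eq:maps}
\begin{gathered}
F(x)=x+\gamma\,h(f(x)),\qquad g(u)=u+b\,h(u),\\
G(x)=L(F(x))=L(x)+L(\gamma)\,h(f(x)).
\end{gathered}
\end{equation}
The main theorem of Kyureghyan \cite{kyureg}, which extends results of
\cite{charpin-kyureg,marcos}, says that $G$ permutes $\F$ exactly when $g$
permutes $\FB$. It is Theorem~1 of the journal version and Theorem~13 of the
preprint, whose numbering we use below. For $x+\gamma f(x)$, the preprint also
finds the inverse and the cycles if $b\ne-1$, and shows that the mapping is
$q$-to-$1$ if $b=-1$.

The earlier proofs known to us are of two kinds. Those in
\cite{kyureg,qin-hong} start from two points with the same image, show that
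they differ by a multiple of $\gamma$, and rearrange the resulting equation
into an equality of two values of $g$. The shorter route goes through the
criterion of Akbary, Ghioca and Wang \cite[Section~6]{agw}. One verifies that
$f\circ F=g\circ f$ and that $F$ is injective on every fibre of $f$, and then
applies their lemma on commutative squares of finite sets. On this route,
further theorems provide inverses \cite{niu,yuan} and treat many-to-one
mappings \cite{zheng}.

Here we replace these steps by a single one: the equations $F(x)=y$ and
$g(u)=f(y)$ come from the same system, by eliminating one unknown or the other.
The results are known, and the contribution of this note is the proof.
Section~\ref{sec-main} proves the main theorem and compares the argument with
its closest predecessors. Section~\ref{sec-inv} gives the inverse and the
cycles. In Section~\ref{sec-gen} the same system is used for several
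translators. No proof depends on a cited result.

\section{Permutations $L(x)+L(\gamma)\,h(f(x))$}\label{sec-main}

Part (b) of the following statement is Kyureghyan's theorem.

\begin{theorem}\label{th:main}
Suppose $\gamma$ is a $b$-linear translator of $f:\F\to\FB$, and define
$F,g,G$ by (\ref{eq:maps}).
\begin{itemize}
\item[(a)] For every $y\in\F$, the mapping $u\mapsto y-\gamma\,h(u)$ is a
bijection from the solutions of $g(u)=f(y)$ onto the solutions of $F(x)=y$.
\item[(b)] $G$ permutes $\F$ if and only if $g$ permutes $\FB$.
\end{itemize}
\end{theorem}

\begin{proof}
Consider the pairs $(x,u)\in\F\times\FB$ with
\begin{equation}\label{eq:sys}
u=f(x),\qquad x=y-\gamma\,h(u).
\end{equation}
Eliminating $u$ shows that these are the pairs $(x,f(x))$ with $F(x)=y$.
Eliminating $x$ gives $u=f(y)-b\,h(u)$ by (\ref{eq:tr}), so they are also the
pairs $(y-\gamma\,h(u),u)$ with $g(u)=f(y)$. This is (a).

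Hence $G=L\circ F$ is a permutation if and only if $g$ takes each value of $f$
exactly once. This gives (b), because $f(t\gamma)=f(0)+tb$ runs through $\FB$
unless $b=0$, in which case $g$ is the identity.
\end{proof}

Part (a) uses the hypothesis once and involves no case distinction, division
or counting. It takes the place of the lemma of \cite{agw} and of both
verifications needed to apply it. In particular, there are no separate
arguments for the two implications, or for injectivity and surjectivity. The
last sentence of the proof is needed on the route through \cite{agw} as well,
since $f$ is assumed surjective there. Finiteness plays no role: the proof is
valid for any vector space over any field.

\begin{remark}
The principle behind (\ref{eq:sys}) is folklore: the fixed points of
$A\circ B$ and of $B\circ A$ correspond to each other, cf.\
\cite[Section~A.4.5]{grinberg}. Here the two mappings are $f$ and
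$u\mapsto y-\gamma\,h(u)$. Its familiar linear relatives are Jacobson's lemma
on $1+AB$ and $1+BA$ and the Sherman--Morrison--Woodbury formula.

The closest computation with translators that we know is in the proof of
\cite[Theorem~3.1]{pang}. There $p=2$, $b\ne0$ and $g$ is a permutation, and
$x$ is recovered by applying $f$ to $y=F(x)$. This proves sufficiency and gives
the inverse. Keeping both equations (\ref{eq:sys}) makes that substitution
reversible for every $g$, so that it also yields necessity and the
non-bijective cases.
\end{remark}

\section{Inverses and cycles}\label{sec-inv}

If $g$ is a permutation, then Theorem~\ref{th:main}(a) reads
$$
F^{-1}(y)=y-\gamma\,h\big(g^{-1}(f(y))\big),
$$
and $G^{-1}=F^{-1}\circ L^{-1}$. This formula for $F^{-1}$ appears in
\cite[Section~3]{yuan}; see also \cite{niu}. The choice $h(u)=u$ gives
Theorems~2 and~4 of \cite{kyureg} together, without the computation of
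iterates from which the inverse is obtained there.

\begin{corollary}
Suppose $\gamma$ is a $b$-linear translator of $f:\F\to\FB$, and put
$F(x)=x+\gamma f(x)$.
\begin{itemize}
\item[(a)] For $b\ne-1$, the mapping $F$ is bijective and
$F^{-1}(y)=y-\frac{\gamma}{1+b}\,f(y)$.
\item[(b)] For $b=-1$, the mapping $F$ is $q$-to-$1$ onto the set of zeros
of $f$.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(a), the preimages of $y$ are the elements $y-\gamma u$
with $u\in\FB$ and $(1+b)u=f(y)$.
\end{proof}

To find the cycles we restrict $F$ to the lines parallel to $\gamma\FB$. This
idea is used for mappings $x+\gamma f(x)$ in \cite{gerike,kyureg-zieve}.

\begin{theorem}\label{th:cycles}
Suppose the mapping $F$ in (\ref{eq:maps}) is a permutation. On each of the
$q^{n-1}$ lines $x+\gamma\FB$, it acts
\begin{itemize}
\item[(a)] as the translation by $\gamma\,h(f(x))$, if $b=0$;
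\item[(b)] as a permutation with the same cycle structure as $g$, if $b\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Since $F(z)-z\in\gamma\FB$ for all $z$, each line is mapped into itself.
If $b=0$, then $f$ is constant on the line, which gives (a). If $b\ne0$, then
(\ref{eq:tr}) shows that $f$ maps the line bijectively onto $\FB$ and that
$f\circ F=g\circ f$, which gives (b).
\end{proof}

Take $h(u)=u$ and $b\ne-1$, so that $g(u)=(1+b)u$. For $b=0$, the $k$-th
iterate of $F$ sends $x$ to $x+k\gamma f(x)$. For $b\ne0$, it sends $x$ to the
point of $x+\gamma\FB$ at which $f$ equals $(1+b)^kf(x)$, namely
$$
x+\frac{(1+b)^k-1}{b}\,\gamma f(x).
$$
So the zeros of $f$ are fixed, and the remaining $N$ elements form $N/l$ cycles
of length $l$. Here $l=p$ if $b=0$, and otherwise $l$ is the multiplicative
order of $1+b$. This is Theorem~5 of \cite{kyureg}.

\section{Further constructions}\label{sec-gen}

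The unknown $u$ in (\ref{eq:sys}) may equally well be a vector. Let
$f_1,\dots,f_m:\F\to\FB$, and suppose that $\gamma_j$ is a $b_{ij}$-linear
translator of $f_i$ for $1\le i,j\le m$. The $\gamma_j$ need not be linearly
independent. Write $B=(b_{ij})$, ${\bf f}=(f_1,\dots,f_m)^T$ and
$\Gamma(u)=\sum_j u_j\gamma_j$ for $u\in\FB^m$.

\begin{theorem}\label{th:several}
If $I+B$ has rank $r$, then
$$
F(x)=x+\gamma_1f_1(x)+\dots+\gamma_mf_m(x)
$$
is $q^{m-r}$-to-$1$ onto its image. In particular, $F$ permutes $\F$ if and
only if $\det(I+B)\ne0$, and then
$F^{-1}(y)=y-\Gamma\big((I+B)^{-1}{\bf f}(y)\big)$.
\end{theorem}

\begin{proof}
Applying (\ref{eq:tr}) to one $\gamma_j$ at a time gives
${\bf f}(y-\Gamma(u))={\bf f}(y)-Bu$. Thus the system
$$
u={\bf f}(x),\qquad x=y-\Gamma(u)
$$
reduces to $F(x)=y$ on eliminating $u$, and to $(I+B)u={\bf f}(y)$ on
eliminating $x$. The last equation has either no solution or $q^{m-r}$
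solutions, and these correspond bijectively to the preimages $x=y-\Gamma(u)$
of $y$.
\end{proof}

For $m=2$ the condition is $(1+b_{11})(1+b_{22})\ne b_{12}b_{21}$. Its
sufficiency when $b_{11}\ne-1$ is Theorem~9 of \cite{kyureg}. For earlier
matrix criteria with any number of translators, see \cite{qin-qian-hong}.

\end{document}
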